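\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\zs}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{The cycles of a product of $n$ adjacent transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the scaling limit of the cycles of a product of $n$ random adjacent transpositions in $\Sn_{m+1}$. Macroscopic cycles appear when $n$ has order $m^2$, far below the mixing time. At this scale the cycles, read from left to right, behave like the alleles of the neutral model of population genetics. When $m\ll n\ll m^2$, the length of the cycle through a given point, divided by $n/m$, converges to an explicit law involving the zeros of the Bessel function $J_0$. The proof starts from a determinant identity that converts orbits into random walks.
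\end{abstract}

\maketitle

\section{Introduction}

Let $\Sn_{m+1}$ act on the \emph{sites} $0,1,\ldots,m$, and write $s_i=(i,i+1)$. We study the product $\pi^{(n)}$ of $n$ independent uniform elements of $\{s_0,\ldots,s_{m-1}\}$. The natural time parameter is
$$\beta=n/m,$$
the average number of times each generator is used.

This chain mixes after $\Theta(m^3\log m)$ steps, with a cutoff~\cite{wilson,lacoin}. Before that time, its inversion number is well understood through the work of Berestycki and Durrett~\cite{bd-adjacent} and Bousquet-M\'elou~\cite{mbm}. It changes behaviour at $n\asymp m$ and at $n\asymp m^3$. The last section of~\cite{mbm} asks which other statistics can be analysed.

We consider the cycle structure. For products of arbitrary transpositions, long cycles appear through a phase transition~\cite{bd-general}, and Schramm proved that their lengths follow the Poisson--Dirichlet law $\mathrm{PD}(1)$~\cite{schramm}. On lattices the question goes back to T\'oth's work on the quantum Heisenberg ferromagnet~\cite{toth,guw}, and Elboim and Sly have constructed infinite cycles in dimension at least five~\cite{elboim-sly}. The difficulty is that an orbit uses the same transpositions again and again, so it is not a Markov chain.

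In dimension one, $\pi^{(n)}$ moves each point by about $W=\sqrt\beta$. The analogy with random band matrices suggests that cycles extend over $W^2$ sites. Gladkich and Peled proved such an order of magnitude for Mallows permutations, and they report an announcement by Kozma and Sidoravicius of the order of the expected cycle length for our chain~\cite{gp}. Limit laws are known for an exactly solvable model in which the sites themselves are random~\cite{elboim-peled}. To our knowledge, no limit law had been found for the long cycles of $\pi^{(n)}$ when $m\ll n=O(m^2)$.

Our limit is described by the following random partition $\Pi(t_1,\ldots,t_r)$ of $\{1,\ldots,r\}$, where $t_1,\ldots,t_r$ are real numbers. Sweep the real line from left to right. At the point $t_i$, a \emph{lineage} carrying the label $i$ is born. Each pair of living lineages merges at rate $2$, and each living lineage is killed at rate $1$. The sets of labels carried by the lineages when they are killed are the blocks of $\Pi(t_1,\ldots,t_r)$.

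\begin{Theorem}\label{thm:main}
Let $n\equiv n_m$ satisfy $n/m^2\to\kappa\in(0,\infty]$. If $\kappa=\infty$, assume also that $n\le m^{2.01}$. Let $x_1,\ldots,x_r$ be sites such that the ratios $x_i/m$ tend to distinct points $\alpha_i$ of $(0,1)$. Put $i$ and $j$ in the same block if $x_i$ and $x_j$ lie in the same cycle of $\pi^{(n)}$. This partition converges in law to
$$\Pi(\alpha_1/\kappa,\ldots,\alpha_r/\kappa).$$
\end{Theorem}

The proof occupies Sections~\ref{sec:walks} to~\ref{sec:limit}. Sections~\ref{sec:quadratic} and~\ref{sec:intermediate} derive explicit limit laws in the quadratic regime and in the intermediate regime $m\ll n\ll m^2$. We first describe some of them.

\medskip\noindent{\bf Two sites.}
The first lineage reaches the second birth point with probability $e^{-|t_1-t_2|}$, and the two then merge with probability $1/2$. Hence two distant sites $x,y$ lie in the same cycle with probability
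$$\tfrac12\,e^{-|x-y|/\beta}+o(1).$$
The localization length is thus exactly $W^2=\beta$, to first order.

\medskip\noindent{\bf Cycle lengths.}
When $n\sim\kappa m^2$, the ranked cycle lengths, divided by $m$, converge to a law depending on $\kappa$, which is $\mathrm{PD}(1)$ for $\kappa=\infty$. When $m\ll n\ll m^2$, the length of the cycle through a site in the bulk, divided by $\beta$, has the limit density
$$t\sum_{k\ge1}\gamma_k\,e^{-\gamma_kt}\qquad(t>0),$$
where $2\sqrt{\gamma_k}$ is the $k$th positive zero of $J_0$. The expected length is asymptotic to $n/m$.

\medskip\noindent{\bf The neutral model.}
The process defining $\Pi$ is Kingman's coalescent with mutations~\cite{kingman}. It is the genealogy of the stationary infinitely-many-neutral-alleles diffusion with parameter $1$~\cite{ethier-kurtz}. So Theorem~\ref{thm:main} matches cycles with alleles, positions with times, and the local density of a cycle with an allele frequency. The only fact we use about this process is Ewens' sampling formula: $\Pi(t,\ldots,t)$ is the cycle partition of a uniform permutation~\cite{kingman,pitman}.

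\medskip\noindent{\bf The method.}
Conditionally on the cycles that avoid a set $S$, an orbit enters $S$ exactly as a certain random walk does. This is a relative of the BEST theorem~\cite{best}. The mechanism behind it, that expectation commutes with taking minors, is the one used by Alon and Kozma~\cite{alon-kozma}. We deduce an Ohm's law for the number of orbits crossing an interval. We then show that small blocks of sites can be shuffled uniformly without changing the law of the permutation, by an entropy argument of the kind found in~\cite{bdky}. This reduces the problem to a chain of uniform gluings. Such gluings are built into the hierarchical model of Lefevere and Tasaki~\cite{lefevere-tasaki}. We analyse ours by following open arches from left to right, as in~\cite{gp}.

\section{Orbits and random walks}\label{sec:walks}

In this section and the next, we work in continuous time on $\zs$. Each site carries a particle, named after its initial position. Each edge carries a Poisson clock of rate $1$, and the particles at its ends are exchanged when it rings. We denote by $\pi(x)$ the position of particle $x$ at time $\beta$. A single particle moves like the walk $Z_t$ that jumps at rate $1$ in each direction.

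We let $\beta\to\infty$ and set
$$\eps=\tfrac1{50},\qquad \Delta=\lfloor\beta^{1-\eps}\rfloor,\qquad w=\lceil\sqrt\beta\log^2\beta\rceil,\qquad \delta=\beta^{-\eps/5}.$$
A quantity is \emph{negligible} if it is $O(\beta^{-A})$ for every $A$. An event has \emph{overwhelming probability} if its complement has negligible probability. For instance, with overwhelming probability, the trajectory of each particle of $[-\beta,\beta]$ has diameter at most $w$, and no other particle enters $[-\beta/2,\beta/2]$. The letters $c$ and $C$ denote positive constants.

\subsection{An exact formula}

Let $F$ be a finite set of particles, which we call \emph{frozen}. Let $\cF_F$ be the $\sigma$-field generated by their trajectories, and let $B=\zs\setminus F$. At time $t$, list the sites that carry no frozen particle in increasing order, as $\iota_t(i)$ for $i\in\zs$, with $\iota_t(i)=i$ near $-\infty$. We call $i$ the \emph{rank} of the site $\iota_t(i)$.

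An exchange involving a frozen particle changes no rank. Given $\cF_F$, the remaining rings form a Poisson process. The particles of ranks $i$ and $i+1$ are therefore exchanged at rate $1$ while their sites are adjacent, and at rate $0$ otherwise. Let $K_{s,t}$ be the resulting transition matrix for the rank of one particle, and let $K=K_{0,\beta}$. The same matrix indexed by sites, $P(\iota_0(i),\iota_\beta(j))=K(i,j)$, has rows $B$ and columns $\pi(B)$.

Now let $S\subset\zs$ have finite complement. For $x\in S$, let $\sigma(x)$ be the first element of $S$ in the sequence $\pi(x),\pi^2(x),\ldots$ The \emph{strand} of $x$ is the piece of orbit from $x$ up to, but excluding, this first return.

For a finite set $X\subset S$, let $F(S,X)$ be the union of the strands of $X$ and of all cycles that avoid $S$. Let $\cG(S,X)$ be generated by this set and the trajectories of its particles. This $\sigma$-field increases with $X$. When $F=F(S,X)$, the set $U=B\setminus S$ equals $\pi(B)\setminus S$. We can then run the Markov chain with matrix $P$ until its first arrival in $S$, where it is absorbed. We call it \emph{the walk}.

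\begin{Lemma}\label{lem:exact}
Let $x\in S\setminus X$. Given $\cG(S,X)$, the site $\sigma(x)$ is distributed as the absorption site of the walk started from $x$.
\end{Lemma}

\begin{proof}
Fix a deterministic $F$ and condition on $\cF_F$. Let $\Phi$ be the $0/1$ matrix of the bijection $\pi:B\to\pi(B)$, so that $\EE\Phi=P$. Index $\Phi$ by ranks, and approximate it by discretizing time and keeping finitely many edges. It becomes a product of independent factors $I-\xi vv^{T}$, where $\xi$ is a Bernoulli variable and $v=e_i-e_{i+1}$. Changing one $\xi$ changes the product by a matrix of rank at most one. Hence, for any fixed matrix $M$, a finite minor of $M-\Phi$ is affine in each $\xi$. Its expectation is thus the corresponding minor of $M-P$.

The event $\{F(S,X)=F\}$ is the intersection of two events. The first belongs to $\cF_F$ and says that $F$ consists of the strands of $X$ and of cycles avoiding $S$. The second, $D$, says that $U$ contains no cycle. On the first event, for $y\in S\cap\pi(B)$,
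$$
\mathbf 1_D=\det(I-\Phi_{UU}),\qquad
\mathbf 1_D\mathbf 1_{\sigma(x)=y}=-\det\begin{pmatrix}I-\Phi_{UU}&-\Phi_{Uy}\\-\Phi_{xU}&-\Phi_{xy}\end{pmatrix}.
$$
Indeed, if $U$ contains a cycle, the rows indexed by this cycle sum to zero in both matrices. Otherwise $\Phi_{UU}$ is nilpotent, and Schur's formula applies. Taking expectations and dividing, we obtain
$$\PP(\sigma(x)=y\mid\cG(S,X))=P_{xy}+P_{xU}(I-P_{UU})^{-1}P_{Uy}.$$
The denominator $\det(I-P_{UU})=\PP(D\mid\cF_F)$ is almost surely positive on $D$.
\end{proof}

\subsection{The transition matrix}

Some properties hold for every $F$. The matrix $K_{s,t}$ is a limit of products of operators that replace two neighbouring entries $(a,b)$ of a sequence by $((1-\eta)a+\eta b,\ \eta a+(1-\eta)b)$, with $\eta\le1/2$. These operators preserve monotonicity and unimodality. Hence $K_{s,t}$ is doubly stochastic, preserves monotone functions, and has unimodal rows. Moreover,
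\begin{equation}\label{eq:tail}
K_{s,t}(i,j)\le Ce^{-|i-j|/\sqrt\beta}.
\end{equation}
This is Davies' estimate~\cite{davies}: the function $g_t(j)=e^{\lambda(j-i)}K_{s,t}(i,j)$ satisfies $\frac d{dt}\|g_t\|_2^2\le4(\cosh\lambda-1)\|g_t\|_2^2$, and we take $\lambda=\pm\beta^{-1/2}$.

Write $K(\le i,>j)$ for the sum of the entries $K(i',j')$ with $i'\le i$ and $j'>j$, and use similar notation for other ranges. Put
$$\widehat K(i,j)=K(\le i,>j)-(i-j)^+.$$
Since $K(\le i,>j)-K(>i,\le j)=i-j$, this number is nonnegative. By~\eqref{eq:tail}, its sum over $i$ with $|i-j|>w$ is negligible.

We say that $F$ is \emph{$\eta$-sparse} if every interval of $w$ sites contains at most $\eta w$ elements of $F$. We say that $F$ is \emph{good} if it is $\delta$-sparse and, for a suitable absolute constant $c_0>0$,
\begin{itemize}
\item[(a)] $|\widehat K(i,j)-\EE(Z_\beta-|i-j|)^+|\le\beta^{1/2-\eps/11}$ when $|i-j|\le w$,
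\item[(b)] $K(i,j)\ge c_0/\sqrt\beta$ when $|i-j|\le\sqrt\beta$,
\item[(c)] $K(i,j)\le2\log\beta/\sqrt\beta$ for all $i,j$.
\end{itemize}
Being good is an event of $\cF_F$. The next lemma holds simultaneously for all sparse sets, so it applies to sets chosen after looking at $\pi$.

\begin{Lemma}\label{lem:good}
With overwhelming probability, every $\delta$-sparse subset of $[-\beta,\beta]$ is good.
\end{Lemma}

\begin{proof}
Cut $[0,\beta]$ into $r=\lceil\log^2\beta\rceil$ equal intervals. Let $[s,t]$ be one of them, or $[0,\beta]$ itself, and let $\tau=t-s$. Let $H(a,b)$ count the particles located at a site $\le a$ at time $s$ and at a site $>b$ at time $t$. Its mean is $\EE(Z_\tau+a-b)^+$.

We use the following result~\cite{bbl,liggett}: in a symmetric exclusion process with deterministic initial state, the number of particles in a given set at a given time is distributed as a sum of independent Bernoulli variables. It applies to $H(a,b)$. For a fixed finite set $E$, let $H_E(a,b)$ be the conditional expectation of $H(a,b)$ given the trajectories, during $[s,t]$, of the particles that occupy $E$ at time $s$. By Jensen's inequality,
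$$\EE\,e^{\lambda(H_E(a,b)-\EE H(a,b))}\le e^{C\lambda^2w}\qquad(|\lambda|\le1,\ |a-b|\le2w).$$
There are at most $e^{C\delta w\log\beta}$ sets $E\subset[a-10w,a+10w]$ with $|E|\le70\delta w$. Take $\lambda=\pm\sqrt\delta$ and use a union bound. With overwhelming probability,
\begin{equation}\label{eq:HE}
|H_E(a,b)-\EE H(a,b)|\le\sqrt\delta\,w\log^2\beta
\end{equation}
for all these sets, all $|a|\le2\beta$ and all $|a-b|\le2w$. For larger $|a|$ we will only need $E=\emptyset$, and then~\eqref{eq:HE} is trivial. We may also assume that all trajectories starting in $[-\beta,\beta]$ have diameter at most $w$.

Let $F\subset[-\beta,\beta]$ be $\delta$-sparse. The frozen particles occupy a $3\delta$-sparse set at all times, and at any two times $t',t''$,
\begin{equation}\label{eq:ranks}
\iota_{t''}(j)-\iota_{t'}(i)=j-i+O(\delta(|j-i|+w)).
\end{equation}
For $|i-j|\le w$, take $a=\iota_s(i)$ and $b=\iota_t(j)$. Let $E$ be the set of sites of $[a-10w,a+10w]$ occupied by frozen particles at time $s$. We compare the motion of one free particle when $F$ is frozen and when only the particles of $E$ are frozen. The two motions have the same law as long as they remain in $[a-8w,a+8w]$.

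Integrating~\eqref{eq:tail} over time shows that a rank moves by $w$ with negligible probability. By~\eqref{eq:ranks}, a particle starting in $[a-5w,a]$ thus stays in $[a-8w,a+8w]$, up to a negligible probability. Particles starting to the left of $a-5w$ make a negligible total contribution to $H(a,b)$ in both cases. Frozen particles contribute $O(\delta w)$. Therefore $K_{s,t}(\le i,>j)=H_E(a,b)+O(\delta w)$. With~\eqref{eq:HE} and~\eqref{eq:ranks}, this gives
\begin{equation}\label{eq:intervals}
K_{s,t}(\le i,>j)=\EE(Z_\tau+i-j)^++O(\beta^{1/2-\eps/10+o(1)}).
\end{equation}
Property (a) follows, since $Z_\beta$ is symmetric.

The error in~\eqref{eq:intervals} is $o(\sqrt\tau)$. The left-hand side is convex in $i$, because $K_{s,t}$ preserves monotone functions. Convergence of convex functions to a differentiable limit implies convergence of their slopes. Hence $K_{s,t}(i,>j)=\PP(Z_\tau>j-i)+o(1)$, uniformly for $|i-j|\le3\sqrt\tau$.

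Let $|i-j|\le\sqrt\tau$. Row $i$ then gives mass at least $c$ to each of the two intervals of length $\sqrt\tau$ with endpoint $j$. By unimodality, $K_{s,t}(i,j)$ dominates all the entries in one of them. Thus $K_{s,t}(i,j)\ge c_0/\sqrt\tau$, which contains (b).

Finally, write $K=K_1\cdots K_r$, with one factor for each time interval of length $\tau=\beta/r$. We have $K_l=K_l'+K_l''$, where $K_l'(i,j)=c_0\tau^{-1/2}\mathbf 1_{|i-j|\le\sqrt\tau}$, and $K_l''$ is nonnegative with row sums at most $1-c_0$. Expanding according to the first factor $K_l'$, and using that columns of the $K_l$ sum to $1$, we find
$$K(i,j)\le\sum_{l\ge1}(1-c_0)^{l-1}c_0\tau^{-1/2}+(1-c_0)^r.$$
This gives (c).
\end{proof}

\subsection{Two estimates for the walk}

Assume that $F(S,X)$ is good. For a finite set $Y\subset S\cap\pi(B)$, let $f(y)$ be the probability that the walk, having just arrived at $y$, is absorbed in $Y$. Then $f=\mathbf 1_Y$ on $S\cap\pi(B)$ and $f=Pf$ on $U$. Regard $f$ as a function of the rank. Since $K$ is doubly stochastic,
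$$\sum_i\bigl(K(f^2)(i)-(Kf(i))^2\bigr)=\sum_jf(j)^2-\sum_i(Kf(i))^2\le|Y|.$$
Cut $\zs$ into consecutive \emph{cells} of $\lfloor\sqrt\beta/2\rfloor$ ranks, and let $\bar f_l$ be the average of $f$ on the $l$th cell. For $i$ in this cell, (b) shows that the variance $K(f^2)(i)-(Kf(i))^2$ is at least $c(\bar f_l-\bar f_{l+1})^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cells}
|\bar f_l-\bar f_{l'}|\le C\,(|Y|\,|l-l'|)^{1/2}\beta^{-1/4}.
\end{equation}
Also, for any function $f$ with values in $[0,1]$, (c) and~\eqref{eq:tail} give
\begin{equation}\label{eq:smooth}
Kf(i)\le C\log^3\!\beta\ \max_l\bar f_l+\text{negligible},
\end{equation}
where the maximum is over the cells within distance $w$ of $i$.

\begin{Lemma}\label{lem:hit}
Let $J$ be an interval with $|J|\le10\Delta$, and assume that $S$ contains $J^c$. Let $x\in S\setminus X$ and $y\in S\cap J$. On the event that $F(S,X)$ is good,
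$$\PP(\sigma(x)=y\mid\cG(S,X))\le\beta^{-\eps/2+o(1)}.$$
\end{Lemma}

\begin{proof}
We may assume $y\in\pi(B)$. Take $Y=\{y\}$. Then $f$ vanishes outside $J$, which meets $O(\Delta/\sqrt\beta)$ cells. By~\eqref{eq:cells}, every $\bar f_l$ is $O(\sqrt{\Delta/\beta})$. Now apply~\eqref{eq:smooth} and Lemma~\ref{lem:exact}.
\end{proof}

The second estimate allows a small shift $h$ of the ranks, which will be caused by frozen strands.

\begin{Lemma}\label{lem:flux}
Let $K$ come from a good set. Let $\ell=i_1-i_0\in[\beta^{0.9},\beta]$, and let $h$ be an integer with $0\le h\le\beta/\ell$. From each $i\le i_0$, start a chain with transition matrix $(K(i,j+h))_{i,j}$, and stop it on its first arrival outside $(i_0,i_1]$. The expected number $\phi$ of chains stopped to the right of $i_1$ satisfies
$$\phi=(1+o(1))\,\beta/\ell+O(h).$$
\end{Lemma}

\begin{proof}
Let $u(j)$ be the probability that a chain having just arrived at $j-h$ is stopped on the right. Thus $u(j)=0$ for $j\le i_0+h$, $u(j)=1$ for $j>i_1+h$, and $u(j)=Ku(j-h)$ in between. Iterating these equations from $\mathbf 1_{j>i_1+h}$ shows that $u$ is nondecreasing. The increments $d_j=u(j+1)-u(j)$ form a probability distribution on $[i_0+h,i_1+h]$.

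We have $\phi=\sum_{i\le i_0}Ku(i)$. Hence, for $i_0\le i\le i_1$,
\begin{equation}\label{eq:current}
\sum_j\widehat K(i,j)\,d_j=\sum_{i'\le i}(Ku-u)(i')=\phi+\sum_{i<j\le i+h}u(j)\in[\phi,\phi+h].
\end{equation}
By (a), uniformly in $j$,
$$\sum_{i\in\zs}\widehat K(i,j)=\EE\bigl((Z_\beta^+)^2\bigr)+o(\beta)=(1+o(1))\beta.$$
Summing~\eqref{eq:current} over $i\in[i_0,i_1]$ gives $\ell\phi\le(1+o(1))\beta$.

By (a) again, $\widehat K(i,j)\ge c\sqrt\beta$ when $|i-j|\le\sqrt\beta$. So~\eqref{eq:current} shows that the $d$-mass lying outside $[i_0+w,i_1-w]$ is at most $C(\phi+h)w/\beta=o(1)$. The same summation now gives $(\ell+1)(\phi+h)\ge(1-o(1))\beta$.
\end{proof}

\section{Crossing an interval}\label{sec:crossing}

By translation invariance, we may assume that the intervals below lie in $[-\beta/2,\beta/2]$. We write $R(J)$ for the union of the cycles contained in $J$. A \emph{segment} is a set $\{y,\pi(y),\ldots,\pi^j(y)\}$, listed without repetition.

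\subsection{Confined orbits are sparse}

The estimates of Section~\ref{sec:walks} require a sparse frozen set. We obtain sparseness from these same estimates, by looking at the first moment at which it fails. Set $p=\beta^{-\eps/4}$.

\begin{Proposition}\label{prop:sparse}
Let $|J|\le10\Delta$. With overwhelming probability, $R(J)$ is $p$-sparse, and so is $R(J)\cup I$ for every segment $I\subset J$.
\end{Proposition}

\begin{proof}
Write $J=(a,b)$ and $J_z=(a,z)$. The set $R(J_{z+1})\setminus R(J_z)$ is either empty or the cycle of $z$. We can thus build $R(J)$ one site at a time, letting $z$ increase and adding each new cycle in orbit order, starting from $z$. We then add the sites of $I$ in orbit order, unless $I\subset R(J)$.

Suppose that the statement fails, and stop at the first set that is not $p$-sparse. It has the form $F^*=R(J_z)\cup I^*$, where $I^*$ is a segment whose sites, except perhaps the first, lie in $J_z$. Let $y$ be the last site of $I^*$. The set $F^*$ is $\delta$-sparse, and it has more than $pw$ elements in some interval $Q$ of $w$ sites.

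Fix an integer $r$. For distinct sites $x_1,\ldots,x_r$ in $(Q\cap J_z)\setminus\{y\}$, take $S=J_z^c\cup\{x_1,\ldots,x_r,y\}$. Consider the event that
\begin{itemize}
\item each $\sigma(x_l)$ belongs to $\{x_1,\ldots,x_r,y\}$, and
\item each set $F(S,\{x_1,\ldots,x_l\})$, for $0\le l<r$, is good.
\end{itemize}
For deterministic $z,y,x_1,\ldots,x_r$, successive applications of Lemma~\ref{lem:hit} bound its probability by $(\beta^{-\eps/2+o(1)})^r$.

If all the $x_l$ lie in $F^*$, the first condition holds, and all the sets in the second condition are contained in $F^*$. On the event of Lemma~\ref{lem:good}, they are therefore good. A failure thus produces at least $(pw/2)^r$ successful tuples for some triple $(z,y,Q)$. There are at most $\beta^3$ triples, and at most $w^r$ tuples for each. By Markov's inequality, the probability of failure is at most $\beta^{3-r\eps/4+o(1)}$, plus a negligible term. As $r$ is arbitrary, it is negligible.
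\end{proof}

Taking $S=J^c\cup\{x\}$ in Lemma~\ref{lem:hit}, we obtain in particular, for each $x\in J$,
\begin{equation}\label{eq:escape}
\PP(x\in R(J))\le\beta^{-\eps/2+o(1)}\qquad(|J|\le10\Delta).
\end{equation}

\subsection{Ohm's law}

For $J=(a,b)$, take $S=J^c$. Let $N_J$ be the number of sites $x\le a$ such that $\sigma(x)\ge b$. It counts the crossings of $J$ from left to right by the orbits of $\pi$.

\begin{Proposition}\label{prop:ohm}
Fix $\eta>0$, and let $\Delta/2\le|J|\le2\Delta$. With overwhelming probability,
$$|N_J-\beta/|J||\le\eta\,\beta/|J|.$$
\end{Proposition}

\begin{proof}
Put $N=\beta/|J|$. With overwhelming probability, all crossings start in $(a-w,a]$. Order these $w$ sites uniformly at random, and freeze the strands of the first $q=\lceil pw\rceil$ of them one after the other. Let $X_l$ consist of the first $l$ sites, and let $h_l$ count the crossings among their strands.

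We first check that the sets $F(S,X_l)$ are good. The strands are disjoint. By Proposition~\ref{prop:sparse}, each has at most $pw+1$ elements in any interval of $w$ sites. The chosen strands have on average at most $q$ elements in such an interval. By the Chernoff bound for sampling without replacement, they have more than $\delta w/2$ with probability at most $e^{-c\delta/p}$. So with overwhelming probability all the $F(S,X_l)$ are $\delta$-sparse, hence good.

Suppose that $F=F(S,X_l)$ is good and that $h_l\le2pN$. We have $\pi(F)=(F\setminus X_l)\cup\sigma(X_l)$. The rank in $\pi(B)$ of a site of $U$ thus exceeds its rank in $B$ by exactly $h_l$. Hence the walk is the chain of Lemma~\ref{lem:flux}, with $h=h_l$ and $\ell=|U|=(1+o(1))|J|$. By~\eqref{eq:tail}, walks starting to the left of $(a-w,a]$ make a negligible contribution to $\phi$. By Lemma~\ref{lem:exact}, the next strand crosses $J$ with conditional probability $(1+o(1))N/w$.

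Since $pN$ is at least a positive power of $\beta$, comparison with binomial variables shows that $|h_q-pN|\le\eta pN/2$ with overwhelming probability. On the other hand, given $\pi$, the variable $h_q$ is hypergeometric, with mean $q/w$ times the number of crossings starting in $(a-w,a]$. If this number differs from $N$ by more than $\eta N$, then $|h_q-pN|>\eta pN/2$ with conditional probability at least $1/2$. The result follows.
\end{proof}

\subsection{A small block catches every crossing}

Set $\Delta'=\lfloor\Delta/\log\beta\rfloor$ and $k=\lceil\beta^{4\eps}\rceil$.

\begin{Proposition}\label{prop:block}
Let $J=(-\Delta',\Delta')$ and $T=[0,k)$. The probability that some orbit passes from one side of $J$ to the other without visiting $T$ is at most $\beta^{-2\eps+o(1)}$.
\end{Proposition}

\begin{proof}
Take $S=J^c\cup T$ and $X=\emptyset$. The frozen set is contained in $R(J)$, so we may assume that it is good. Here $\pi(B)=B$. Start one walk from each site of $S$. By Lemma~\ref{lem:exact}, it suffices to bound the expected number of walks that cross $J$. Since $P$ is doubly stochastic, each site of $B$ receives exactly one arrival on average.

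Apply Lemma~\ref{lem:flux}, and its mirror image, with $h=0$. The expected number of walks from $J^c$ that reach $[-2w,2w]$ is at most $C\beta/\Delta'=\beta^{\eps+o(1)}$. In particular, this bounds the expected number of walks from $J^c$ absorbed in $T$. The latter equals the expected number of walks from $T$ absorbed in $J^c$, because $T$ emits $k$ walks and absorbs $k$ on average.

Let $f(y)$ be the probability of absorption in $J^c$ upon arrival at $y$. We have just shown that $\sum_{x\in T}Pf(x)\le\beta^{\eps+o(1)}$. By (b), the average of $f$ on the cell containing the rank of $0$ is at most $\beta^{\eps+o(1)}/k\le\beta^{-3\eps+o(1)}$. Apply~\eqref{eq:cells} to $1-f$, with $Y=T$. Since $k^{1/2}\beta^{-1/4}\le\beta^{-3\eps}$, the same bound holds on all cells within distance $4w$. By~\eqref{eq:smooth},
$$f\le Pf\le\beta^{-3\eps+o(1)}\quad\text{on }B\cap[-2w,2w].$$
A walk that crosses $J$ either visits $[-2w,2w]$ or jumps over it. By~\eqref{eq:tail}, the expected number of such jumps is negligible. The Markov property now gives the bound $\beta^{\eps+o(1)}\beta^{-3\eps+o(1)}$.
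\end{proof}

\section{The limit partition}\label{sec:limit}

We return to $\Sn_{m+1}$ and prove Theorem~\ref{thm:main}. Its hypotheses give $cm\le\beta\le m^{1.01}$. Hence $m/\Delta\to\infty$ and $m/\Delta\le C\beta^\eps$.

To deal with periodicity, let $\nu$ equal $n$ or $n+1$ with probability $1/2$ each. In this section $\pi=\pi^{(\nu)}$, and $\mu$ denotes its law. We recover $\pi^{(n)}$ by conditioning on the sign of $\pi$.

\subsection{Shuffling blocks at no cost}

Let $L=\lfloor m/\Delta\rfloor-2$. For an offset $a_0\in[0,\Delta)$, define
$$a_l=a_0+l\Delta,\qquad S_l=[a_l,a_l+k)\qquad(1\le l\le L).$$
Let $\xi=\xi_1\cdots\xi_L$, where the $\xi_l$ are independent uniform permutations of the blocks $S_l$, independent of $\pi$.

\begin{Lemma}\label{lem:shuffle}
For some choice of $a_0$, the total variation distance between the laws of $\pi$ and $\pi\xi$ tends to $0$.
\end{Lemma}

\begin{proof}
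Let $p_n$ be the law of $\pi^{(n)}$ and $H_n$ its Shannon entropy. The increment
$$H_{n+1}-H_n=\frac1m\sum_{i=0}^{m-1}D(p_ns_i\,\|\,p_{n+1})$$
is the mutual information between $\pi^{(n+1)}$ and its last factor. Multiplying on the left by an independent factor cannot increase this information, so the increments are nonincreasing. Each is therefore at most $\log((m+1)!)/(n+1)=\beta^{-1+o(1)}$.

Since $s_i$ is an involution, $\|\mu s_i-\mu\|\le\|p_ns_i-p_{n+1}\|$ in total variation. Pinsker's inequality gives
$$\sum_i\|\mu s_i-\mu\|\le m\beta^{-1/2+o(1)}.$$
By averaging over $a_0$, we can choose it so that the generators internal to the blocks contribute at most a fraction $k/\Delta$ of this sum. Every value of $\xi$ is a word in these generators that uses each at most $k$ times. By the triangle inequality, the distance is at most
$$k^2(m/\Delta)\beta^{-1/2+o(1)}\le\beta^{9\eps-1/2+o(1)},$$
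which tends to $0$.
\end{proof}

\subsection{A chain of blocks}

The results of Section~\ref{sec:crossing} remain true for $\pi$, for intervals at distance at least $\Delta/2$ from the ends. To see this, assign ordered uniform times in $[0,\beta]$ to the $\nu$ factors, in the order in which they act. This gives the Poisson model on $m$ edges, conditioned to have $\nu$ rings. The rings on any set of at most $m/2$ edges then have a density with respect to the Poisson law of the form
\begin{equation}\label{eq:density}
\frac{\PP(\mathrm{Poisson}(n')=\nu-j)}{\PP(\mathrm{Poisson}(n)=\nu)}\le C,
\end{equation}
where $n'\ge n/2$ and $j$ is the number of rings in the set. In both models, with overwhelming probability, every trajectory that meets an interval $J$ has diameter at most $w$. The orbits through $J$ are then determined by the rings within distance $2w$ of $J$.

Let $S=S_1\cup\cdots\cup S_L$. By Proposition~\ref{prop:block} and a union bound, with probability tending to $1$, every passage of an orbit across $(a_l-\Delta',a_l+\Delta')$ visits $S_l$, for every $l$. We work on this event. A strand starting in $S_l$ ends in $S_{l-1}\cup S_l\cup S_{l+1}$. All strands, and all cycles avoiding $S$, have diameter $O(\Delta)$.

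Let $N_l$ be the number of strands from $S_l$ to $S_{l+1}$. There are as many from $S_{l+1}$ to $S_l$. Each strand from $S_l$ to $S_{l+1}$ contains a crossing of $(a_l+\Delta',a_{l+1}-\Delta')$. Conversely, each crossing of $(a_l-\Delta',a_{l+1}+\Delta')$ contains such a strand. By Proposition~\ref{prop:ohm}, with probability tending to $1$,
\begin{equation}\label{eq:Nl}
N_l=(1+o(1))\,\beta/\Delta\quad\text{uniformly for }1\le l<L.
\end{equation}
By~\eqref{eq:escape}, with probability tending to $1$, the cycle of each $x_i$ leaves $(x_i-3\Delta,x_i+3\Delta)$, and hence meets $S$.

Fix a permutation $\pi$ with all these properties. Form a directed multigraph on $\{1,\ldots,L\}$, with one edge for each strand, going from its initial block to its final block. Each vertex has in-degree and out-degree $k$. Assign to the strand of $x$ the sites $\pi(x),\pi^2(x),\ldots,\sigma(x)$. An orbit of $\pi\xi$ that arrives at $y\in S$ continues along the strand of $\xi(y)$. So the cycles of $\pi\xi$ that meet $S$ are obtained by matching incoming with outgoing edges, uniformly and independently at each vertex.

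We \emph{mark} the edge to which $x_i$ is assigned. Its endpoints are $x_i/\Delta+O(1)$. In particular, the marked edges are far from one another and from the vertices $1$ and $L$.

\subsection{The sweep}

Reveal the matchings from left to right. After step $l$, the edges incident to $1,\ldots,l$ form closed circuits and $N_l$ \emph{arches}, which are trails starting and ending at vertex $l+1$. We set $N_L=0$. A \emph{lineage} is an arch that contains a marked edge.

At step $l$, regard the previous arches as loops at $l$. Pair the $N_l$ edges $l\to l+1$ arbitrarily with the $N_l$ edges $l+1\to l$, and regard these pairs as \emph{dummy} loops. There are now $k$ loops at $l$, and the matching is a uniform permutation of them. Its cycles without a dummy loop are the new circuits. The pieces between consecutive dummy loops are the new arches.

Suppose that there are $j$ lineages, and write $N=N_l$. A uniform permutation induces a uniform permutation on any subset, by skipping the other elements. Consider the permutation induced on the $j$ lineages and the $N$ dummy loops. For bounded $j$:
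\begin{itemize}
\item a given lineage is a fixed point, and so is killed, with probability $1/(N+j)$;
\item a given lineage is followed by another given lineage, and so merges with it, with probability $1/(N+j)$;
\item two or more lineages are followed by lineages with probability $O(N^{-2})$.
\end{itemize}
If every lineage is followed by a dummy loop, all lineages continue separately. A marked edge enters the process at its smaller endpoint, and it forms a new lineage by itself with probability $1-O(1/N)$.

Let step $l$ take place at the point $a_l/\beta$. By~\eqref{eq:Nl}, $1/N_l$ is asymptotic to the distance $\Delta/\beta$ between steps. Also $\sum_{l<L}N_l^{-2}\to0$. The lineages therefore converge to a process with killing rate $1$ and pairwise merging rate $2$, with births at the points $\lim x_i/\beta=\alpha_i/\kappa$.

At step $L$ there are no dummy loops, and the surviving lineages are grouped as the cycles of a uniform permutation. By Ewens' formula, this is the same as running the limit process until extinction. Hence the partition induced by $\pi\xi$ converges to $\Pi(\alpha_1/\kappa,\ldots,\alpha_r/\kappa)$.

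\medskip\noindent{\em Proof of Theorem~\ref{thm:main}.}
It remains to show that this partition is asymptotically independent of the sign of $\pi\xi$. Condition on $\pi$ and $\xi_2,\ldots,\xi_L$. The partition then depends only on the permutation induced on the $N_1$ dummy loops at vertex $1$. Given this induced permutation, the permutation of all $k$ loops is obtained by inserting the other loops one at a time. When the $i$th loop is inserted, it becomes a fixed point with probability $1/i$, and otherwise the sign changes. The conditional expectation of the sign thus has absolute value
$$\prod_{i=N_1+1}^k(1-2/i)\le(N_1/k)^2\to0.$$
By Lemma~\ref{lem:shuffle}, the same limit law and the same asymptotic independence hold for $\pi$. Conditioning on the sign $(-1)^n$, which has probability $1/2$, completes the proof.
\qed

\section{The quadratic regime}\label{sec:quadratic}

Let $T_1,T_2,\ldots$ be independent and uniform on $[0,1/\kappa]$. The partitions $\Pi(T_1,\ldots,T_r)$ are consistent and define an exchangeable partition of the positive integers. Let $\Lambda^\kappa=(\Lambda_1\ge\Lambda_2\ge\cdots)$ be the sequence of its block frequencies.

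\begin{Proposition}\label{prop:lengths}
Under the hypotheses of Theorem~\ref{thm:main} on $n$, let $\ell_1\ge\ell_2\ge\cdots$ be the cycle lengths of $\pi^{(n)}$. Then $\sum_i\Lambda_i=1$ almost surely, and
$$(\ell_1/m,\ell_2/m,\ldots)\to\Lambda^\kappa$$
in law in $\ell^1$. For $\kappa=\infty$ the limit is $\mathrm{PD}(1)$. For $\kappa<\infty$,
$$\EE\sum_i(\ell_i/m)^2\to\kappa-\kappa^2(1-e^{-1/\kappa}).$$
\end{Proposition}

\noindent{\bf Comment.}
The last expression is the limit probability that two random sites share a cycle. It increases from $0$ to $1/2$, the value for a uniform permutation. The transition is gradual, and there is no critical value of $\kappa$.

\begin{proof}
Apply Theorem~\ref{thm:main} to $r$ independent uniform sites. By dominated convergence, their partition tends to $\Pi(T_1,\ldots,T_r)$. By Kingman's correspondence~\cite[Ch.~2]{pitman}, convergence of exchangeable partitions is equivalent to convergence of the ranked frequencies, coordinate by coordinate.

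For every $j$, there are almost surely $j-1$ indices $i>1$ with $T_i$ arbitrarily close to $T_1$. The law of $\Pi$ is continuous in the birth points, and $1$ is a singleton of $\Pi(t,\ldots,t)$ with probability $1/j$ when there are $j$ labels. So $1$ is almost surely not a singleton of the infinite partition. This means that $\sum\Lambda_i=1$, which upgrades the convergence to $\ell^1$.

For $\kappa=\infty$ all the $T_i$ vanish, and Ewens' formula gives $\mathrm{PD}(1)$. The last limit is $\EE\,\frac12e^{-|T_1-T_2|}$.
\end{proof}

\begin{Proposition}\label{prop:theta}
Let $n/m^2\to\kappa<\infty$ with $\kappa>0$. Let $x/m$ and $y/m$ converge in $(0,1)$, with $(y-x)/\beta\to t>0$. The probability that some cycle of $\pi^{(n)}$ meets both $[0,x]$ and $[y,m]$ tends to
$$\Theta(t)=2\sum_{j\ge1}(-1)^{j-1}e^{-j^2t}.$$
\end{Proposition}

\begin{proof}
Run the sweep with all the arches present after step $l$ declared to be lineages. A cycle of $\pi\xi$ visits both $S_l$ and $S_{l'+1}$ if and only if a lineage is alive after step $l'$. Strands and cycles avoiding $S$ have diameter $O(\Delta)$. So our event lies between two events of this form, with $(a_{l'}-a_l)/\beta\to t$.

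Given $j$ lineages, the expected number after one more step is the expected number of lineages followed by a dummy loop, namely $jN/(j+N)$. This is concave in $j$. By Jensen's inequality, the expected number of lineages after step $l''$ is at most $(\sum_{l<i\le l''}1/N_i)^{-1}$. After a distance $\eta\beta$, this bound is $(1+o(1))/\eta$, so the number of lineages is tight. From then on it converges to a death process with rate $j(j-1)+j=j^2$ in state $j$.

The extinction time of this process, started from infinity, is $\zeta=\sum_{j\ge1}E_j/j^2$, where the $E_j$ are independent standard exponential variables. The upper limit of our probability is thus at most $\PP(\zeta>t-\eta)$. Following only $j$ of the initial arches, and letting $j\to\infty$, gives the lower bound $\PP(\zeta>t)$. A partial fraction expansion of $\prod_j(1+\lambda/j^2)^{-1}$ shows that $\PP(\zeta>t)=\Theta(t)$. We pass from $\pi\xi$ to $\pi^{(n)}$ as in the proof of Theorem~\ref{thm:main}.
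\end{proof}

\section{The intermediate regime}\label{sec:intermediate}

\begin{Proposition}\label{prop:bessel}
Assume $m\ll n\ll m^2$, and let $x$ be a site with $\min(x,m-x)\gg\beta$. Let $C_x$ be the cycle of $\pi^{(n)}$ containing $x$. Then $|C_x|/\beta$ converges in law, with all its moments, to the distribution with density
$$t\sum_{k\ge1}\gamma_ke^{-\gamma_kt},$$
where $2\sqrt{\gamma_k}$ is the $k$th positive zero of $J_0$. In particular,
$$\EE|C_x|\sim n/m\qquad\text{and}\qquad\mathrm{Var}\,|C_x|\sim(n/m)^2.$$
\end{Proposition}

\noindent{\bf Comment.}
As $t\to0$, the density behaves like $(4\pi t)^{-1/2}$. This matches the return probability of a free random walk. For large $t$ it decays exponentially, at rate $\gamma_1\simeq1.446$.

\begin{proof}
The \emph{trajectory} of a cycle is obtained by concatenating those of its particles. Consider an isolated interval of $\lfloor A_0\beta\rfloor$ sites with Poisson clocks. If a trajectory joins its two ends, then either a cycle meets its first and last quarters, or a particle moves by more than $w$. By Proposition~\ref{prop:theta}, we can fix $A_0$ so that this has probability at most $1/2$ for large $\beta$.

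Disjoint intervals have independent clocks. Using~\eqref{eq:density}, we obtain
\begin{equation}\label{eq:localized}
\PP(\text{the trajectory of }C_x\text{ leaves }(x-t\beta,x+t\beta))\le Ce^{-ct}
\end{equation}
for $t\beta\le m/2$. After decreasing $c$, this holds for all $t$.

Fix distinct nonzero reals $t_1,\ldots,t_r$, and let $y_i=x+\lfloor t_i\beta\rfloor$. For large $A$, keep only the factors of $\pi^{(n)}$ that act within $[x-A\beta,x+A\beta]$. They form a chain of the same kind, with $m'\sim2A\beta$ generators and $n'\sim\beta m'$ factors in probability. Theorem~\ref{thm:main} applies to it with $\kappa=1/(2A)$. By~\eqref{eq:localized}, the cycle of $x$ is the same in both chains with probability at least $1-Ce^{-cA}$. Letting $A\to\infty$, we find
$$\PP(y_1,\ldots,y_r\in C_x)\to\PP(\Pi(0,t_1,\ldots,t_r)\text{ has one block}).$$
By~\eqref{eq:localized} and dominated convergence,
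$$\EE(|C_x|/\beta)^r\to\int_{\mathbb R^r}\PP(\Pi(0,t_1,\ldots,t_r)\text{ has one block})\,dt=(r+1)!\,b_r,$$
where $b_r$ is the same integral restricted to $0<t_1<\cdots<t_r$. The last equality uses translation invariance and symmetry.

We compute $b_r$ by counting weighted paths~\cite{flajolet}. There is one block exactly when the only killing is the last event. Record the number of lineages, which starts at $1$. Integrating over the duration of a stay in state $j$ gives a weight $1/j^2$. The stay ends with a birth, to which we give weight $z$, or with a merger, of weight $j(j-1)$. For $j=1$ it may instead end with the final killing, of weight $1$.

Let $F_j$ be the generating function of the paths that go from $j$ to a first visit to $j-1$. Then $F_1=\sum_rb_rz^r$, and
$$F_1=1+zF_2F_1,\qquad j^2F_j=j(j-1)+zF_{j+1}F_j\quad(j\ge2).$$
Setting $G_1=F_1$ and $G_j=F_j/(j-1)$ for $j\ge2$ gives $G_j=1/(j-zG_{j+1})$. The classical continued fraction and partial fraction expansions of $J_1/J_0$~\cite{watson} yield
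$$
\sum_{r\ge0}b_rz^r=\cfrac1{1-\cfrac z{2-\cfrac z{3-\cdots}}}
=\frac{J_1(2\sqrt z)}{\sqrt z\,J_0(2\sqrt z)}=\sum_{k\ge1}\frac1{\gamma_k-z}.
$$
The limit moments are therefore $(r+1)!\sum_k\gamma_k^{-r-1}$. These are the moments of the announced density, which has an exponential tail and is thus determined by them. The series begins $1+z/2+z^2/3$, so the first two moments are $1$ and $2$.
\end{proof}

\section{Perspectives}

We close with three questions that the proof leaves open.

\medskip\noindent{\bf Later times.}
The condition $n\le m^{2.01}$ comes from the method, which needs many intervals of length $\Delta$ and avoids the two ends of the segment. We expect the $\mathrm{PD}(1)$ limit for all $n\gg m^2$, but we have not proved it beyond this range.

\medskip\noindent{\bf Weighting the cycles.}
Giving each cycle a weight $\theta$ leads, for $\theta=2$, to the quantum Heisenberg chain~\cite{toth}. The same limit should hold with killing rate $\theta$, giving a correlation length $\beta/\theta$. Lemma~\ref{lem:exact} survives if only the cycles avoiding $S$ are weighted. Lemma~\ref{lem:shuffle} would need a new proof.

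\medskip\noindent{\bf Other band permutations.}
The sweep uses only Ohm's law, the fact that blocks catch all crossings, and the freedom to shuffle blocks. We therefore expect the same partition $\Pi$, and the same Bessel law, for Mallows permutations and for transpositions of bounded range. In the latter case freezing particles no longer preserves the order of the others, so the monotonicity used in Section~\ref{sec:walks} would have to be replaced.

\end{document}
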